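\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.1in,top=0.85in,bottom=0.86in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\f}{\mathbf f}
\newcommand{\A}{\mathbf A}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Multiplication from the negative part]{Multiplication from the negative part in modified quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lusztig's conjecture, recently established by Fang and He, that in symmetric type the multiplication in a modified quantum group is positive in the canonical basis. After two vertices are added to the Cartan datum, all coefficients of a given product become coefficients of one product of canonical basis elements in the negative part. This answers a question of Fang and He. The proof needs neither the positivity of comultiplication nor any asymptotic estimate. We also reprove their comparison between multiplication and comultiplication, using a single norm computation.
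\end{abstract}

\maketitle

\section*{Introduction}

Let $\U$ be the quantum group of a symmetric Cartan datum $(I,\cdot)$. Its negative part is a copy of Lusztig's algebra $\f$. By means of perverse sheaves, Lusztig showed that a product of two elements of the canonical basis $\B$ of $\f$ has coefficients in $\mathbb N[v,v^{-1}]$ \cite[Theorem~14.4.13]{L93}. He also constructed a canonical basis $\dot\B$ of the modified form $\dot\U$ \cite{L92}, and conjectured that its multiplication and comultiplication are positive in the same sense \cite[Conjecture~25.4.2]{L93}.

Fang and He settled this conjecture in two papers. In \cite{FH1} they treated comultiplication, by comparing it with the comultiplication in the negative part of a larger quantum group. In \cite{FH2} they located each product inside the coproduct of one canonical basis element of a larger modified quantum group. Their proof for multiplication is the combination of these two comparisons. They asked in \cite[\S4.3]{FH2} whether the multiplication constants of $\dot\U$ are themselves multiplication constants of some negative part. We show that they are, by an argument much shorter than the route through comultiplication.

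For $n\geqslant1$, let $\hat I=I\sqcup\{p,q\}$ be the symmetric Cartan datum in which each of $p,q$ is joined to each $i\in I$ by $n$ edges, and $p$ is not joined to $q$. Let $\hat\f$ be its algebra, with canonical basis $\hat\B$.

\begin{theorem}[{\textbf{=Theorem \ref{thm:main}}}]\label{thm:A}
Let $\dot b,\dot b'\in\dot\B$, and let $n$ be sufficiently large. There are $z,z'\in\hat\B$, and an injection $\dot b''\mapsto z''$ from the set of elements of $\dot\B$ occurring in $\dot b\dot b'$ to $\hat\B$, such that the coefficient of $\dot b''$ in $\dot b\dot b'$ equals the coefficient of $z''$ in $zz'$.
\end{theorem}

Lusztig's theorem for $\hat\f$ now gives the conjecture.

\begin{theorem}[Multiplication positivity]\label{thm:B}
For every root datum of symmetric Cartan type, $\dot\B\cdot\dot\B\subset\mathbb N[v,v^{-1}][\dot\B]$.
\end{theorem}

Here is the idea. The obstacle is that $\dot b$ and $\dot b'$ involve both the $E_i$ and the $F_i$. In a lowest weight module, however, any vector can be reached by first going up to an extremal vector and then applying only $F_i$'s. Using this, we write $\dot b'F_p\equiv z'^-x^+$ modulo a \emph{left} ideal, where $z'\in\hat\B$ and $x$ is a monomial leading to an extremal vector. We treat the other factor from the other side, and obtain $F_q\dot b\equiv y^+z^-$ modulo a \emph{right} ideal. These two congruences can be multiplied:
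\[
 F_q\,(\dot b\dot b')\,F_p\equiv y^+\,(zz')^-\,x^+
\]
modulo the sum of the two ideals. All the $E_i$ have moved to the outside. On both sides of this congruence the outer factors carry canonical basis elements to canonical basis elements or to zero, so we may compare coefficients.

We also give a shorter proof of the comparison theorem of \cite{FH2}. Let $\dot{\tilde\U}$, with canonical basis $\dot{\tilde\B}$, belong to the thickening of $(I,\cdot)$, in which every $i\in I$ receives one new neighbour $i'$.

\begin{theorem}[{\textbf{=Theorem \ref{thm:coproduct}, Proposition \ref{prop:canonical}}}]\label{thm:C}
Let the root datum be simply connected, and let $\dot b\in\dot\B$ and $\dot b'\in\dot\B\cap\dot\U1_{\zeta'}$ satisfy $\dot b\dot b'\ne0$. There is a lift $\tilde\zeta'$ of $\zeta'$ such that, for all sufficiently large $N$, there are $B_N,H_N\in\dot{\tilde\B}$ with
\[
 \Delta(B_N)(1_{\tilde\zeta'}\otimes1_0)=\iota(\dot b\dot b')\otimes H_N+\sum_{C\in\dot{\tilde\B}\setminus\{H_N\}}Z_C\otimes C .
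\]
Here $\iota:\dot\U1_{\zeta'}\to\dot{\tilde\U}1_{\tilde\zeta'}$ is the natural injection, which preserves canonical bases.
\end{theorem}

The elements $B_N,H_N$ and the short computation of the coproduct are those of \cite{FH2}. The long part of their proof is to show that $B_N$ is canonical. We replace the estimates of \cite[\S\S3.1--3.3]{FH2} by the computation of the norm of $B_N$ in a limit module, which goes back to \cite[\S26.2]{L93} and was made explicit by Wang \cite{Wang}. Sections \ref{sec:negative} and \ref{sec:comult} are independent of each other, and neither assumes any result of \cite{FH1,FH2}.

Before \cite{FH2}, Theorem \ref{thm:B} was known in finite and affine type $A$ \cite{BLM,SV,McG}, in finite simply laced type \cite{Web}, and when one factor is spherical parabolic \cite{FH1}. Comparisons like Theorem \ref{thm:A} were found by Fu and Shoji in affine type $A$ \cite{FS}, and by Fang and He for a spherical parabolic factor \cite[Theorem~4.3]{FH1}. Combining new vertices with Demazure modules is the idea of the thickening realization of \cite{FH1}, and Lemma \ref{lem:convert}(b) is a form of that realization. Framed Cartan data appear earlier in \cite{Li}, and encoding a framing by one vertex is a device of Crawley-Boevey \cite{CB}. Lemma \ref{lem:extremal} is a variant of Kashiwara's results on extremal vectors \cite[\S8]{K94}; see also \cite{BW}. The new step is the two-sided use of these tools.

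\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum groups}
We use the conventions of \cite{L93}. All Cartan data are symmetric, so $i\cdot i=2$. The algebra $\f$ has generators $\theta_i$, a grading $|x|\in\mathbb N[I]$, a comultiplication $r$ and a bilinear form $(\,,\,)$. For $\nu=\sum\nu_ii$ we put $\tr\nu=\sum\nu_i$. The maps $x\mapsto x^\pm$ from $\f$ to $\U$ send $\theta_i$ to $E_i$ and $F_i$, and
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1}.
\]
We write $\sigma$ for the anti-involution of $\f$ fixing the $\theta_i$, and also for the anti-involution of $\dot\U$ which reverses words in the $E_i,F_i$ and sends $1_\zeta$ to $1_{-\zeta}$.

For any root datum, the action of the $E_i,F_i$ on $\dot\U1_\zeta$ and the canonical basis of $\dot\U1_\zeta$, written in terms of the elements $x^+y^-1_\zeta$, depend only on the integers $\zeta(i)=\langle i,\zeta\rangle$ \cite[\S\S23.2, 25.2]{L93}. So the same is true of the coefficients of a nonzero product of canonical basis elements. We therefore work with simply connected root data, for which a weight is just a function $\zeta:I\to\mathbb Z$. For $\nu\in\mathbb Z[I]$, the weight $\zeta+\nu$ is $i\mapsto\zeta(i)+i\cdot\nu$.

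For dominant $\lambda,\mu$, let $M(\lambda,\mu)={}^\omega\Lambda_\lambda\otimes\Lambda_\mu$ be the tensor product of the simple modules with lowest weight $-\lambda$ and highest weight $\mu$. We denote their lowest and highest weight vectors by $\xi$ and $\eta$, and call $c=\xi\otimes\eta$ the \emph{generator} of $M(\lambda,\mu)$.

\subsection{Canonical bases}
Let $\A\subset\mathbb Q(v)$ be the ring of functions regular at $v=\infty$. We call an element of $\f$ or $\dot\U$ \emph{self-dual} if it lies in the integral form and is bar-invariant. Products of self-dual elements are self-dual. A linear map between spaces with given bases is \emph{based} if it sends every basis element to a basis element or to zero, and no two to the same nonzero element. We use the following classical facts.

\begin{enumerate}
\item[(B1)] \cite[Chapter~14]{L93}. The elements of $\B$ are self-dual and satisfy $(b,b')\in\delta_{b,b'}+v^{-1}\A$. We have $\sigma(\B)=\B$ and $\B\cdot\B\subset\mathbb N[v,v^{-1}][\B]$. If $J\supset I$ is a larger Cartan datum with canonical basis $\B_J$, then $\theta_p^{(a)}\B\subset\B_J$ for all $p\in J\setminus I$ and $a\geqslant0$.

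\item[(B2)] \cite[\S25.2]{L93}. The set $\dot\B=\{b_1\diamondsuit_\zeta b_2\}$ is a $\mathbb Z[v,v^{-1}]$-basis of the integral form of $\dot\U$, and consists of self-dual elements. The element $\dot b=b_1\diamondsuit_\zeta b_2$ is homogeneous of degree $|\dot b|=|b_1|-|b_2|$. It equals $b_1^+b_2^-1_\zeta$ plus a combination of elements $x^+y^-1_\zeta$ with $\tr|x|<\tr|b_1|$ and $\tr|y|<\tr|b_2|$. In particular, $b^-1_\zeta\in\dot\B$ for $b\in\B$.

\item[(B3)] \cite[14.4.11, 24.3.3, 25.2.1]{L93}. The module $M=M(\lambda,\mu)$ has a canonical basis for which the map $\dot\U\to M$, $u\mapsto uc$, is based and surjective. This basis spans the same $\A$-lattice $\mathcal L$ as the tensors $b_1^+\xi\otimes b_2^-\eta$. For $\zeta=\mu-\lambda$ we have
\[
 (b_1\diamondsuit_\zeta b_2)c\equiv b_1^+\xi\otimes b_2^-\eta\pmod{v^{-1}\mathcal L},
\]
and the left side is zero exactly when the right side is zero. Both are nonzero if $\lambda(i)\geqslant|b_1|_i$ and $\mu(i)\geqslant|b_2|_i$ for all $i$.

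\item[(B4)] \cite[Theorem~4.3.2]{K94}. We have $\sigma(\dot\B)=\dot\B$.

\item[(B5)] \cite[\S2]{K91}, \cite[Chapter~20]{L93}. The canonical basis of $M$ reduces modulo $v^{-1}\mathcal L$ to a crystal basis. We need only the following part of this statement. Let $a\geqslant0$, and let $w\in M$ satisfy $K_iw=v^{-a}w$. Write $w=\sum_{l\geqslant a}F_i^{(l)}w_l$, where $E_iw_l=0$ and $K_iw_l=v^{2l-a}w_l$, and put $\pi_i(w)=w_a$. Then $\pi_i$ preserves $\mathcal L$ and induces a based map modulo $v^{-1}\mathcal L$.
\end{enumerate}

By (B3), the annihilator $\Ann(c)\subset\dot\U$ is a left ideal spanned by a subset of $\dot\B$, and $\dot\U/\Ann(c)\cong M$ as spaces with bases. The coefficients of a self-dual element in $\dot\B$ are bar-invariant Laurent polynomials. If such a polynomial lies in $\delta+v^{-1}\A$ with $\delta\in\mathbb Z$, it equals $\delta$. Hence:
\begin{enumerate}
\item[(B6)] If $u\in\dot\U1_\zeta$ is self-dual and $uc\equiv b_1^+\xi\otimes b_2^-\eta\pmod{v^{-1}\mathcal L}$ for all sufficiently dominant $\lambda,\mu$ with $\mu-\lambda=\zeta$, then $u=b_1\diamondsuit_\zeta b_2$.
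\end{enumerate}

\subsection{Lifts of canonical bases}
Let $J\supset I$ be a larger Cartan datum, and let $\tilde\zeta$ be a weight for $J$ with restriction $\zeta$. The \emph{lift} of $u1_\zeta$, for $u\in\U$, is $\iota(u1_\zeta)=u1_{\tilde\zeta}$. By the triangular decomposition, $\iota$ is well defined and injective. It commutes with products and with $\sigma$ when the lifts of the weights are chosen to match. The first formula below is also \cite[Lemma~2.2]{FH2}.

\begin{lemma}\label{lem:lift}
For $b_1,b_2\in\B$ and $p\in J\setminus I$, we have
\[
 \iota(b_1\diamondsuit_\zeta b_2)=b_1\diamondsuit_{\tilde\zeta}b_2,\qquad
 F_p\,\iota(b_1\diamondsuit_\zeta b_2)=b_1\diamondsuit_{\tilde\zeta}(\theta_pb_2).
\]
\end{lemma}

\begin{proof}
Let $c=\xi\otimes\eta$ be the generator of a module $M(\lambda,\mu)$ for $J$, with $\mu-\lambda=\tilde\zeta$. The $\U$-submodule $\U\xi\otimes\U\eta$ is $M(\lambda|_I,\mu|_I)$. So by (B3), the vector $\iota(b_1\diamondsuit_\zeta b_2)c$ is $b_1^+\xi\otimes b_2^-\eta$ plus a $v^{-1}\A$-combination of tensors $x^+\xi\otimes y^-\eta$ with $x,y\in\B$. Since $F_p$ kills $x^+\xi$, it acts on such a tensor by replacing $y$ with $\theta_py\in\B_J$. Both formulas now follow from (B6).
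\end{proof}

\section{Multiplication from the negative part}\label{sec:negative}

\subsection{Extremal vectors}
Let $w$ be a weight vector in an integrable module. We call a monomial $x=\theta_{i_k}^{(a_k)}\cdots\theta_{i_1}^{(a_1)}$ \emph{$w$-extremal} if the vectors $w_0=w$ and $w_j=E_{i_j}^{(a_j)}w_{j-1}$ satisfy
\[
 F_{i_j}w_{j-1}=0,\qquad K_{i_j}w_{j-1}=v^{-a_j}w_{j-1}\qquad(1\leqslant j\leqslant k).
\]
Thus each step goes from the bottom of an $i_j$-string to its top. We first recall that Demazure modules exhaust a lowest weight module; compare \cite{K93}.

\begin{lemma}\label{lem:demazure}
Every finite subset of ${}^\omega\Lambda_\lambda$ lies in $\U^-x^+\xi$ for some $\xi$-extremal monomial $x$.
\end{lemma}

\begin{proof}
Let $x$ be $\xi$-extremal, and let $i\in I$. The weight of $e=x^+\xi$ is conjugate to $-\lambda$ under the Weyl group, so $E_ie=0$ or $F_ie=0$. In the first case put $e'=e$. Otherwise put $e'=E_i^{(a)}e$, where $K_ie=v^{-a}e$. Then $e'$ again comes from a $\xi$-extremal monomial, $e\in\U^-e'$, and $E_ie'=0$. So $\U^-e'$ contains $\U^-e$ and is stable under $E_i$. Start with $x=1$ and repeat this step, using every $i$ infinitely often. We get an increasing chain of subspaces whose union is a nonzero submodule, hence all of ${}^\omega\Lambda_\lambda$.
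\end{proof}

\begin{lemma}\label{lem:extremal}
Let $c$ be the generator of $M(\lambda,\mu)$, let $\kappa$ be its weight, and let $x$ be $c$-extremal. Then the following maps are based:
\[
 \dot\U\to\dot\U/\Ann(c),\quad u\mapsto ux^+1_\kappa;\qquad\quad
 \dot\U\to\dot\U/\sigma(\Ann(c)),\quad u\mapsto1_{-\kappa}\sigma(x)^+u.
\]
\end{lemma}

\begin{proof}
By (B4), $\mathcal K=\sigma(\Ann(c))$ is a right ideal spanned by a subset of $\dot\B$, and it suffices to treat the second map. Put $y_j=1_{-\kappa}E_{i_1}^{(a_1)}\cdots E_{i_j}^{(a_j)}$, so that this map is $u\mapsto y_ku$. Since $x$ is $c$-extremal, $y_{j-1}F_{i_j}\in\mathcal K$, and the right weight of $y_j$ takes the value $-a_j$ at $i_j$.

Let $\beta\in\dot\B$ have left weight equal to the right weight of $y_k$; all other basis elements map to zero. Choose $M'=M(\lambda',\mu')$ whose generator $c'$ is killed neither by $\beta$ nor by any element of $\dot\B$ occurring in $y_k\beta$. In the notation of (B5), $E_i^{(a)}F_i^{(l)}w_l$ equals $w_a$ for $l=a$, and lies in $F_iM'$ for $l>a$. Therefore $E_i^{(a)}w\in\pi_i(w)+F_iM'$. It follows that
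\[
 y_jw\equiv y_{j-1}\pi_{i_j}(w)\pmod{\mathcal KM'}
\]
for every $w\in M'$ whose weight is the right weight of $y_j$. As $\mathcal KM'=\mathcal Kc'$, we obtain
\[
 y_k\beta c'\equiv\pi_{i_1}\cdots\pi_{i_k}(\beta c')\pmod{\mathcal Kc'}.
\]
By (B5), the right side is congruent modulo $v^{-1}\mathcal L$ to a vector $\alpha$ which is a canonical basis element or zero, and a nonzero $\alpha$ determines $\beta c'$.

The space $\mathcal Kc'$ is spanned by the vectors $\beta_1c'$ with $\beta_1\in\dot\B\cap\mathcal K$. So if $\beta_1\in\dot\B\setminus\mathcal K$ and $\beta_1c'\ne0$, the coefficient of $\beta_1$ in $y_k\beta$ lies in $\delta_{\beta_1c',\alpha}+v^{-1}\A$. Since $y_k\beta$ is self-dual, this coefficient equals $\delta_{\beta_1c',\alpha}$. Hence $y_k\beta$ is congruent modulo $\mathcal K$ either to zero or to the element $\beta_1\notin\mathcal K$ with $\beta_1c'=\alpha$. Finally, two elements $\beta$ which give the same $\beta_1$ have the same right weight, so one module $M'$ serves for both. They then give the same $\alpha\neq0$, and so they are equal.
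\end{proof}

\subsection{Removing the positive generators}
Let $\hat I=I\sqcup\{p,q\}$, with $p\cdot i=q\cdot i=-n$ for $i\in I$ and $p\cdot q=0$. Objects attached to $\hat I$ carry a hat. Once a lift $\hat\zeta$ of $\zeta$ is fixed, we identify elements of $\dot\U1_\zeta$ with their lifts. For $\dot b\in\dot\B\cap\dot\U1_\zeta$, Lemma \ref{lem:lift} and (B4) show that $\dot bF_p=\sigma(F_p\sigma(\dot b))$ is a canonical basis element for $I\sqcup\{p\}$. Applying Lemma \ref{lem:lift} once more, we find that
\begin{equation}\label{eq:framed}
 \dot b\mapsto\dot bF_p\quad\text{and}\quad\dot b\mapsto F_q\dot bF_p\quad\text{are injections }\ \dot\B\cap\dot\U1_\zeta\to\dot{\hat\B}.
\end{equation}
We say that $n$ is \emph{large for} $b_1\diamondsuit_\zeta b_2$ if $n\geqslant\zeta(i)+|b_1|_i$ and $n\geqslant|b_2|_i$ for all $i\in I$. By (B3), this element then does not kill the generator of $M(n-\zeta,n)$, where $n$ also denotes the constant weight on $I$.

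\begin{lemma}\label{lem:convert}
Let $\hat\zeta$ be a lift of $\zeta$, and suppose that $\zeta(i)\leqslant n$ for all $i\in I$. There is a module $M(\lambda,\mu)$ for $\hat I$, with generator $c$ of weight $\hat\zeta+p$, such that the following hold whenever $n$ is large for $\dot b\in\dot\B\cap\dot\U1_\zeta$.
\begin{enumerate}
\item[(a)] $F_q\dot bF_pc\ne0$.
\item[(b)] $\dot bF_pc=z^-x^+c$ for some $z\in\hat\B$ and some $c$-extremal monomial $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ vanish on $I$, and put $\lambda=\mu-(\hat\zeta+p)$. Then $\lambda|_I=n-\zeta$. Choose $\mu(p),\mu(q)\geqslant1$ so large that $\lambda$ is dominant.

(a) We have $F_pc=\xi\otimes F_p\eta$, and $F_p\eta$ is a nonzero highest weight vector for $\U$ of weight $n$. So $\U\xi\otimes\U F_p\eta\cong M(n-\zeta,n)$, with generator $F_pc$. Hence $\dot bF_pc\ne0$. On this subspace $F_q$ acts as $1\otimes F_q$. This operator is injective, because $\U F_p\eta$ is killed by $E_q$ and its weights are positive at $q$.

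(b) The algebra $\U$ acts trivially on $\eta$, so $\U c\cong{}^\omega\Lambda_{n-\zeta}$. Write $\dot b=\sum_sy_s^-x_s^+1_\zeta$ with $x_s,y_s\in\f$. By Lemma \ref{lem:demazure}, there is a $c$-extremal $x$ such that all $x_s^+c$ lie in $\U^-x^+c$. Since $F_p$ commutes with $x_s^+$, we have
\[
 \dot bF_pc=\sum_sy_s^-F_px_s^+c\in\hat\U^-x^+c.
\]
The space on the right is spanned by the vectors $z^-x^+c$ with $z\in\hat\B$. By (B2) and Lemma \ref{lem:extremal}, each of them is a canonical basis element or zero. The vector $\dot bF_pc$ is itself a canonical basis element, by \eqref{eq:framed} and (a). So it is one of them.
\end{proof}

\subsection{Structure constants}
Let $\dot b\in\dot\B\cap1_\gamma\dot\U1_\zeta$ and $\dot b'\in\dot\B\cap1_\zeta\dot\U1_{\zeta'}$. Write
\[
 \dot b\dot b'=\sum_{\dot b''\in S}\dot m_{\dot b,\dot b'}^{\dot b''}\,\dot b'',\qquad
 zz'=\sum_{z''\in\hat\B}m_{z,z'}^{z''}\,z''\quad(z,z'\in\hat\B),
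\]
where $S\subset\dot\B$ is the finite set of elements with nonzero coefficient.

\begin{theorem}\label{thm:main}
Let $n$ be large for $\dot b'$, for $\sigma(\dot b)$, and for all elements of $S\cup\sigma(S)$. Then there are $z,z'\in\hat\B$ and an injection $S\to\hat\B$, $\dot b''\mapsto z''$, such that $\dot m_{\dot b,\dot b'}^{\dot b''}=m_{z,z'}^{z''}$.
\end{theorem}

\begin{proof}
Fix a lift $\hat\zeta'$ of $\zeta'$, and put $\hat\zeta=\hat\zeta'+|\dot b'|$ and $\hat\gamma=\hat\zeta+|\dot b|$. Lemma \ref{lem:convert}, applied to $\hat\zeta'$, gives a generator $c$ of weight $\kappa=\hat\zeta'+p$. Applied to $-\hat\gamma$, with $p$ and $q$ interchanged, it gives a generator $c_1$ of weight $\kappa_1=-\hat\gamma+q$. The left ideal $\mathcal I=\Ann(c)$ and the right ideal $\mathcal K=\sigma(\Ann(c_1))$ are both spanned by subsets of $\dot{\hat\B}$. So the elements of $\dot{\hat\B}$ lying in neither of them form a basis of $Q=\dot{\hat\U}/(\mathcal I+\mathcal K)$.

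Apply part (b) of that lemma to $\dot b'$ and to $\sigma(\dot b)$, and apply $\sigma$ to the second result. We get $z,z'\in\hat\B$, a $c$-extremal $x$ and a $c_1$-extremal $x_1$ such that
\[
 F_q\dot b\equiv1_{-\kappa_1}\sigma(x_1)^+z^-\pmod{\mathcal K},\qquad
 \dot b'F_p\equiv z'^-x^+1_\kappa\pmod{\mathcal I}.
\]
Define $\Phi:\hat\f\to Q$ by $\Phi(y)=1_{-\kappa_1}\sigma(x_1)^+y^-x^+1_\kappa$. Since $\mathcal K$ is a right ideal and $\mathcal I$ is a left ideal, we may multiply the two congruences. This gives $F_q\dot b\dot b'F_p=\Phi(zz')$ in $Q$, that is,
\begin{equation}\label{eq:key}
 \sum_{\dot b''\in S}\dot m_{\dot b,\dot b'}^{\dot b''}\,F_q\dot b''F_p=\sum_{z''\in\hat\B}m_{z,z'}^{z''}\,\Phi(z'').
\end{equation}

By \eqref{eq:framed}, the $F_q\dot b''F_p$ are distinct elements of $\dot{\hat\B}$. Lemma \ref{lem:convert}(a) for $\dot b''$ shows that they are not in $\mathcal I$, and the same statement for $\sigma(\dot b'')$ shows that they are not in $\mathcal K$. So they are distinct basis elements of $Q$.

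The map $\Phi$ is the composite of $y\mapsto y^-x^+1_\kappa$, from $\hat\f$ to $\dot{\hat\U}/\mathcal I$, and left multiplication by $1_{-\kappa_1}\sigma(x_1)^+$, from $\dot{\hat\U}/\mathcal I$ to $Q$. Both are based, by (B2) and the two halves of Lemma \ref{lem:extremal}. So $\Phi$ is based. Comparing coefficients in \eqref{eq:key}, we see that for each $\dot b''\in S$ there is a unique $z''$ with $\Phi(z'')=F_q\dot b''F_p$, and that the two coefficients agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
As explained in \S\ref{sec:prelim}, we may take the root datum to be simply connected. If the right weight of $\dot b$ differs from the left weight of $\dot b'$, the product is zero. Otherwise Theorem \ref{thm:main} applies. Since $\hat I$ is symmetric, $m_{z,z'}^{z''}\in\mathbb N[v,v^{-1}]$ by (B1).
\end{proof}

\section{Multiplication from comultiplication}\label{sec:comult}

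We now prove Theorem \ref{thm:C}. This section is not needed for Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{The elements \texorpdfstring{$B_N$ and $H_N$}{B and H}}
Let $\tilde I=I\sqcup\{i';\,i\in I\}$, with $i'\cdot j=-\delta_{ij}$ and $i'\cdot j'=2\delta_{ij}$. Objects attached to $\tilde I$ carry a tilde. For $\mathbf n\in\mathbb N^I$, put $\theta_{\mathbf n}=\prod_i\theta_{i'}^{(n_i)}$, which lies in $\tilde\B$ by (B1). Let $\mathbf N=(N)_{i\in I}$ and $D_N=\theta_{\mathbf N}^+\theta_{\mathbf N}^-$.

Let $\dot b=b_1\diamondsuit_\zeta b_2$ and $\dot b'=b_1'\diamondsuit_{\zeta'}b_2'$, with $\zeta=\zeta'+|\dot b'|$. Write $\dot b=u1_\zeta$ and $\dot b'=u'1_{\zeta'}$ with $u,u'\in\U$ homogeneous. Let $\tilde\zeta$ be the lift of $\zeta$ which vanishes at every $i'$, and put $\tilde\zeta'=\tilde\zeta-|\dot b'|$. Following \cite{FH2}, define the self-dual elements
\[
 B_N=uD_Nu'1_{\tilde\zeta'}=\iota(\dot b)\,(D_N1_{\tilde\zeta})\,\iota(\dot b'),\qquad H_N=D_N1_0 .
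\]

Suppose that $w_1,w_2$ are weight vectors with $F_{i'}w_1=0$ and $E_{i'}w_2=0$, whose weights at $i'$ are $-h_i$ and $h_i$, for all $i$. By \cite[\S\S3.1.5, 3.4.2]{L93},
\[
 \Delta(E_{i'}^{(N)})=\sum_tv^{t(N-t)}E_{i'}^{(N-t)}K_{i'}^t\otimes E_{i'}^{(t)},\qquad
 E_{i'}^{(t)}F_{i'}^{(N)}w_2=\begin{bmatrix}h_i-N+t\\t\end{bmatrix}F_{i'}^{(N-t)}w_2 .
\]
Hence, as in \cite[Lemma~3.3]{FH2},
\begin{equation}\label{eq:D}
 D_N(w_1\otimes w_2)=\sum_{\mathbf0\leqslant\mathbf t\leqslant\mathbf N}\ \prod_{i\in I}\Bigl(v^{-t_i^2}\prod_{s=1}^{t_i}\frac{1-v^{-2(h_i-N+s)}}{1-v^{-2s}}\Bigr)\,
 \theta_{\mathbf N-\mathbf t}^+w_1\otimes\theta_{\mathbf N-\mathbf t}^-w_2 .
\end{equation}
By (B6), this gives $D_N1_{\tilde\zeta}=\theta_{\mathbf N}\diamondsuit_{\tilde\zeta}\theta_{\mathbf N}$ and $H_N=\theta_{\mathbf N}\diamondsuit_0\theta_{\mathbf N}$. So $H_N\in\dot{\tilde\B}$, and $B_N$ is the $\star$-product of \cite{FH2}.

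\subsection{The coproduct}
For completeness we include, in condensed form, the argument of \cite[\S2.5]{FH2}.

\begin{theorem}\label{thm:coproduct}
For every $N$, the terms of $\Delta(B_N)(1_{\tilde\zeta'}\otimes1_0)$ with second factor $H_N$ add up to $\iota(\dot b\dot b')\otimes H_N$.
\end{theorem}

\begin{proof}
Let $c$ be the generator of $M(\lambda,\lambda)$, where $\lambda(i)=0$ and $\lambda(i')=N$ for $i\in I$. By (B3), $H_Nc\ne0$. So the coefficient of $H_N$ vanishes on $\Ann(c)$, which contains $\dot{\tilde\U}E_i$ and $\dot{\tilde\U}F_i$ for $i\in I$. Since $E_{i'}^{(N)}$ and $F_{i'}^{(N)}$ commute in weight zero, $\sigma(H_N)=H_N$. By (B4), this coefficient also vanishes on $E_i\dot{\tilde\U}$ and $F_i\dot{\tilde\U}$.

For $g\in\tilde\U$, let $h(g)$ be the coefficient of $H_N$ in $g1_0$. We have shown that $h(g_1gg_2)=\mathbf e(g_1)h(g)\mathbf e(g_2)$ for $g_1,g_2\in\U$, where $\mathbf e$ is the counit. Therefore
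\[
 (\mathrm{Id}\otimes h)\Delta(uD_Nu')=u\,\bigl((\mathrm{Id}\otimes h)\Delta(D_N)\bigr)\,u'.
\]
The second factors in $\Delta(D_N)(1\otimes1_0)$ are multiples of $\theta_{\mathbf r}^+\theta_{\mathbf s}^-1_0$ with $\mathbf r,\mathbf s\leqslant\mathbf N$. By the triangularity in (B2), only $\mathbf r=\mathbf s=\mathbf N$ contributes to $h$, and the corresponding term is $\prod_iK_{i'}^N\otimes H_N$. Each $K_{i'}$ acts as $1$ on $u'1_{\tilde\zeta'}$, whose left weight is $\tilde\zeta$. So the first factor of $H_N$ is $uu'1_{\tilde\zeta'}=\iota(\dot b\dot b')$.
\end{proof}

This proof uses no positivity. As in \cite{FH2}, it applies to symmetrizable Cartan data once $v$ and $K_i$ are replaced by $v_i$ and $\tilde K_i$ at each vertex.

\subsection{The limit module}
Let $\partial_i:\f\to\f$ be the adjoint of left multiplication by $\theta_i$. It is the multiple $(1-v^{-2})^{-1}{}_ir$ of Lusztig's twisted derivation, so $\partial_i(xy)=\partial_i(x)y+v^{i\cdot|x|}x\partial_i(y)$. Let $\mathcal F_\zeta=\f\otimes\f$, where $x\otimes y$ has weight $\gamma=\zeta+|x|-|y|$. Put $c_\infty=1\otimes1$ and
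\begin{equation}\label{eq:limit}
\begin{aligned}
 E_i(x\otimes y)&=\theta_ix\otimes y+v^{1+\gamma(i)}\,x\otimes\partial_iy,\\
 F_i(x\otimes y)&=x\otimes\theta_iy+v^{1-\gamma(i)}\,\partial_ix\otimes y.
\end{aligned}
\end{equation}
In bounded degrees and for sufficiently dominant $\lambda$, identify $\f\otimes\f$ with $M(\lambda,\lambda+\zeta)$ by $x\otimes y\mapsto x^+\xi\otimes y^-\eta$. By \cite[Proposition~3.1.6]{L93}, the actions of $E_i$ and $F_i$ on that module differ from \eqref{eq:limit} by $v^{-2\lambda(i)}$ times operators independent of $\lambda$; see \cite[\S2.3]{Wang}. Letting $\lambda\to\infty$ and taking limits in $\mathbb Q((v^{-1}))$, we see that \eqref{eq:limit} defines a $\U$-module. By (B3), in this module
\[
 (b_1\diamondsuit_\zeta b_2)c_\infty\in b_1\otimes b_2+v^{-1}\A[\B\otimes\B].
\]

Give $\mathcal F_\zeta$ the product form, and write $\|a\|^2=(a,a)$. By \eqref{eq:limit}, the adjoints of $E_i$ and $F_i$ are $vK_iF_i$ and $vK_i^{-1}E_i$. So every $g\in\U$ has an adjoint $\rho(g)\in\U$, the same for all $\zeta$. By (B1), the vectors $\beta c_\infty$, for $\beta\in\dot\B\cap\dot\U1_\zeta$, are orthonormal modulo $v^{-1}\A$. This gives Lusztig's criterion \cite[Theorem~26.3.1]{L93}:
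\begin{equation}\label{eq:criterion}
 g\in\dot\U1_\zeta\ \text{is self-dual and}\ \|gc_\infty\|^2\in1+v^{-1}\A\quad\Longrightarrow\quad g\in\pm\dot\B .
\end{equation}
Indeed, the leading coefficient of the norm is a sum of squares of integers. So the coefficients of $g$ lie in $\mathbb Z[v^{-1}]$, hence in $\mathbb Z$, and their squares add up to $1$.

\subsection{Canonicity}

\begin{proposition}\label{prop:canonical}
For all sufficiently large $N$, the elements $b_1\theta_{\mathbf N}b_1'$ and $b_2\theta_{\mathbf N}b_2'$ lie in $\tilde\B$, and
\[
 B_N=(b_1\theta_{\mathbf N}b_1')\diamondsuit_{\tilde\zeta'}(b_2\theta_{\mathbf N}b_2').
\]
\end{proposition}

\begin{proof}
We compute the norm of $B_Nc_\infty$ in the module $\mathcal F_{\tilde\zeta'}$ for $\tilde I$. The vector $w=u'c_\infty$ lies in $\f\otimes\f$ and has weight $\tilde\zeta$. Define $J_{\mathbf n}:\f^{\otimes4}\to\tilde\f\otimes\tilde\f$ by
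\[
 J_{\mathbf n}(x\otimes y\otimes x'\otimes y')=x\theta_{\mathbf n}x'\otimes y\theta_{\mathbf n}y',
\]
and put $w_{\mathbf n}=J_{\mathbf n}(c_\infty\otimes w)$. Letting the $h_i$ tend to infinity in \eqref{eq:D}, we get
\begin{equation}\label{eq:sum}
 B_Nc_\infty=\sum_{\mathbf0\leqslant\mathbf t\leqslant\mathbf N}k_{\mathbf t}\,uw_{\mathbf N-\mathbf t},\qquad k_{\mathbf t}\in v^{-\sum t_i^2}(1+v^{-1}\A).
\end{equation}
The summands have different degrees at the new vertices, so they are orthogonal.

For homogeneous $x,x',x''\in\f$ and $i\in I$, we have
\begin{align}
 \partial_i(x\theta_{\mathbf n}x')&=(\partial_ix)\theta_{\mathbf n}x'+v^{-n_i}\,v^{i\cdot|x|}\,x\theta_{\mathbf n}(\partial_ix'),\label{eq:leibniz}\\
 (\theta_{\mathbf n}x'',x\theta_{\mathbf n}x')&=v^{-\sum_jn_j|x|_j}\,(\theta_{\mathbf n},\theta_{\mathbf n})\,(x'',xx').\label{eq:pairing}
\end{align}
The second formula holds because the only term of $r(x)r(\theta_{\mathbf n})r(x')$ which pairs with $\theta_{\mathbf n}\otimes x''$ is $(1\otimes x)(\theta_{\mathbf n}\otimes1)(1\otimes x')$.

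The restriction to $I$ of the weight of $x\theta_{\mathbf n}x'\otimes y\theta_{\mathbf n}y'$ does not depend on $\mathbf n$. So \eqref{eq:limit} and \eqref{eq:leibniz} give $E_iJ_{\mathbf n}=J_{\mathbf n}(E_i^0+v^{-n_i}E_i^1)$, with operators $E_i^0,E_i^1$ independent of $\mathbf n$. On $\mathcal F_\zeta\otimes w$, the operator $E_i^0$ is $E_i\otimes1$. The same holds for $F_i$. Thus for $g\in\U$, the vector $gw_{\mathbf n}$ is the image under $J_{\mathbf n}$ of a fixed polynomial in the $v^{-n_i}$. Its constant term is $gc_\infty\otimes w$, where $gc_\infty$ is computed in $\mathcal F_\zeta$. Take $g=\rho(u)u$ and pair with $w_{\mathbf n}$. By \eqref{eq:pairing},
\[
 \|uw_{\mathbf n}\|^2=(\theta_{\mathbf n},\theta_{\mathbf n})^2\,P\bigl((v^{-n_i})_{i\in I}\bigr)
\]
for a polynomial $P$ over $\mathbb Q(v)$ which does not depend on $\mathbf n$ or $N$. Its constant term is $\|\dot bc_\infty\|^2\,\|\dot b'c_\infty\|^2\in1+v^{-1}\A$.

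Insert this into \eqref{eq:sum}, and recall that $(\theta_{\mathbf n},\theta_{\mathbf n})\in1+v^{-1}\A$. The constant term of $P$ contributes an element of $1+v^{-1}\A$ to $\|B_Nc_\infty\|^2$. Any other monomial of $P$, say with coefficient $C$, involves some variable $v^{-n_j}$. For each $\mathbf t$ it contributes an element of
\[
 Cv^{-2t_j^2-(N-t_j)}\A\subset Cv^{-N}\A .
\]
So $\|B_Nc_\infty\|^2\in1+v^{-1}\A$ for large $N$. By \eqref{eq:criterion}, $B_N=\varepsilon\,\beta_1\diamondsuit_{\tilde\zeta'}\beta_2$ with $\varepsilon=\pm1$ and $\beta_1,\beta_2\in\tilde\B$.

It remains to find $\varepsilon,\beta_1,\beta_2$. By (B2) and the commutation relations, $B_N$ is $(b_1\theta_{\mathbf N}b_1')^+(b_2\theta_{\mathbf N}b_2')^-1_{\tilde\zeta'}$ plus terms $x^+y^-1_{\tilde\zeta'}$ with smaller $\tr|x|$. This leading term is nonzero, as $\tilde\f$ is a domain. Hence
\[
 b_1\theta_{\mathbf N}b_1'\otimes b_2\theta_{\mathbf N}b_2'=\varepsilon\,\beta_1\otimes\beta_2 .
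\]
So $b_a\theta_{\mathbf N}b_a'=e_a\beta_a$ for $a=1,2$, where $e_1e_2=\varepsilon$. By (B1), $e_1$ and $e_2$ are bar-invariant elements of $\mathbb N[v,v^{-1}]$. This forces $e_1=e_2=\varepsilon=1$.
\end{proof}

Theorem \ref{thm:C} follows from Theorem \ref{thm:coproduct}, Proposition \ref{prop:canonical} and Lemma \ref{lem:lift}.

\section{An example in type \texorpdfstring{$A_1$}{A1}}

We trace the proof of Theorem \ref{thm:main} for $I=\{i\}$, and omit the subscript $i$. Let $k\geqslant1$, $\dot b=E1_{k-2}$ and $\dot b'=F1_k$. Then
\[
 \dot b\dot b'=FE1_k+[k]\,1_k ,
\]
and we may take $n=k+1$. The weights of $c$ and $c_1$ at $i$ are $-1$ and $-(2k+1)$, so we take $x=\theta$ and $x_1=\theta^{(2k+1)}$. From $c=Fx^+c$ and $Ec_1=F^{(2k)}x_1^+c_1$ we read off
\[
 z=\theta^{(2k)}\theta_q,\qquad z'=\theta\theta_p\theta .
\]
The element $z''=\theta^{(2k+1)}\theta_q\theta_p\theta$ satisfies $\Phi(z'')=F_q1_kF_p$.

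All three elements lie in $\hat\B$. For $z$ this is (B1). For the other two, let $t$ be $\theta_p$ or $\theta_q\theta_p$, and put $d=-i\cdot|t|$. The norm of $\theta^{(a)}t\theta$ is $1+v^{a+1-2d}[a]$ times the product of the norms of its three factors. It lies in $1+v^{-1}\A$ when $a<d$, which holds in both cases. So \cite[Theorem~14.2.3]{L93} and positivity apply.

The structure constant $[k]$ arises in $\dot\U$ from the commutator of $E$ and $F$. By \eqref{eq:key}, it is also the coefficient of $\theta^{(2k+1)}\theta_q\theta_p\theta$ in the product $(\theta^{(2k)}\theta_q)(\theta\theta_p\theta)$, where it arises from the Serre relations alone.

\begin{thebibliography}{BLM}

\bibitem[BW]{BW} H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157} (2021); arXiv:1811.09848.

\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. \textbf{61} (1990), 655--677.

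\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. \textbf{126} (2001), 257--293.

\bibitem[FH1]{FH1} J.~Fang and X.~He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.

\bibitem[FH2]{FH2} J.~Fang and X.~He, \emph{Multiplication from comultiplication in modified quantum groups}, arXiv:2611.41487.

\bibitem[FS]{FS} Q.~Fu and T.~Shoji, \emph{Positivity properties for canonical bases of modified quantum affine $\mathfrak{sl}_n$}, Math. Res. Lett. \textbf{25} (2018); arXiv:1407.4228.

\bibitem[K1]{K91} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[K2]{K93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

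\bibitem[K3]{K94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Li]{Li} Y.~Li, \emph{Tensor product varieties, perverse sheaves, and stability conditions}, Selecta Math. \textbf{20} (2014), 359--401.

\bibitem[L1]{L92} G.~Lusztig, \emph{Canonical bases in tensor products}, Proc. Natl. Acad. Sci. USA \textbf{89} (1992), 8177--8179.

\bibitem[L2]{L93} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem[M]{McG} K.~McGerty, \emph{On the geometric realization of the inner product and canonical basis for quantum affine $\mathfrak{sl}_n$}, Algebra Number Theory \textbf{6} (2012), 1097--1131.

\bibitem[SV]{SV} O.~Schiffmann and E.~Vasserot, \emph{Geometric construction of the global base of the quantum modified algebra of $\widehat{\mathfrak{gl}}_n$}, Transform. Groups \textbf{5} (2000), 351--360.

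\bibitem[Wa]{Wang} W.~Wang, \emph{PBW bases for modified quantum groups}, arXiv:2109.00139.

\bibitem[We]{Web} B.~Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. \textbf{151} (2015), 121--166.

\end{thebibliography}

\end{document}
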